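\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\lk}{lk}

\title{The twisted Murasugi conditions from one square matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hillman, Livingston and Naik extended Murasugi's two conditions on periodic knots to twisted Alexander polynomials, with a different argument for each. We prove both at once. The twisted first homology of the knot exterior relative to the axis has a square presentation matrix over the group ring of the symmetry, and the two conditions come from computing its determinant in characteristic $0$ and in characteristic $p$. The proof needs no nonvanishing hypothesis and works over any Noetherian unique factorization domain.

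The same determinant identity gives the twisted form of Hartley's condition on freely periodic knots.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Twisted Alexander polynomials, introduced by Lin \cite{lin} and Wada \cite{wa} and interpreted homologically by Kirk--Livingston \cite{kl}, depend on a knot together with a linear representation of its group. Among the applications surveyed by Friedl--Vidussi \cite{fv} are the obstructions to periodicity found by Hillman, Livingston and Naik \cite{hln}. The purpose of this paper is to give a short proof of those obstructions.

We say that $K\subset S^3$ has period $q\ge 2$ if it is preserved by a diffeomorphism $f$ of order $q$ whose fixed set is a circle $A$ missing $K$. By the solution of the Smith conjecture \cite{mb}, $f$ is conjugate to a rotation. The orbit space is therefore $S^3$ again, and it contains the quotient link $\bar L=\bar K\cup\bar A$. Let $\lambda=\lk(K,A)$, let $\zeta_q$ be a primitive $q$th root of unity, and write $\doteq$ for equality up to a unit of the Laurent polynomial ring in use. Murasugi \cite{mu} proved the following two results.

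\begin{theorem}\label{mur1}
If $K$ has period $q$, then
$\Delta_K(t)\doteq\Delta_{\bar K}(t)\prod_{i=1}^{q-1}\Delta_{\bar L}(t,\zeta_q^i)$.
\end{theorem}

\begin{theorem}\label{mur2}
If in addition $q$ is a power of a prime $p$, then modulo $p$,
\[\Delta_K(t)\doteq\Delta_{\bar K}(t)^q\bigl((1-t^\lambda)/(1-t)\bigr)^{q-1}.\]
\end{theorem}

For the twisted versions, let $R$ be a Noetherian unique factorization domain (UFD). Let $\bar\rho\colon\pi_1(S^3-\bar K)\to GL_n(R)$ be a representation, and let $\rho$ be its lift, the composite with $\pi_1(S^3-K)\to\pi_1(S^3-\bar K)$. The orders of the twisted homology of the exterior of $K$ in degrees $1$ and $0$ are denoted $\Delta_{K,\rho}$ and $\Delta^0_{K,\rho}$; they lie in $R[t^{\pm1}]$. Put
\[\delta_{L,\rho}(t)=\det\bigl(I-t^\lambda\rho(A)\bigr).\]

\begin{theorem}\label{main1}
Let $K$ have period $q$ and let $R$ have characteristic $0$, for instance $R=\zz$ or $\qq$. There is $F\in R[t^{\pm1},s^{\pm1}]$ with
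\[\Delta_{K,\rho}(t)\doteq\Delta_{\bar K,\bar\rho}(t)\prod_{i=1}^{q-1}F(t,\zeta_q^i).\]
\end{theorem}

\begin{theorem}\label{main2}
Let $K$ have period $q=p^r$ and let $R$ have characteristic $p$, for instance $R=\zz/p\zz$. Then
\[\Delta_{K,\rho}(t)\doteq\Delta_{\bar K,\bar\rho}(t)^q\bigl(\delta_{L,\rho}(t)/\Delta^0_{K,\rho}(t)\bigr)^{q-1}.\]
\end{theorem}

For the rings named, these are Theorems 3 and 4 of \cite{hln}, where the proofs assume $\Delta_{K,\rho}\neq0$. We do not need that assumption. When $R=\zz$, the only ambiguity in Theorem~\ref{main1} is a factor $\pm t^k$. We also show that $F$ can be taken to be the two-variable twisted polynomial of $\bar L$, so that the trivial representation recovers Theorems~\ref{mur1} and~\ref{mur2}.

The proofs in \cite{hln} begin by deleting the axis. Knot and link polynomials are compared by a Mayer--Vietoris argument, Shapiro's Lemma is applied, and then the two cases separate. In characteristic $0$ one splits the homology into eigenspaces, evaluates each by Wada's quotient of determinants, and shows that a denominator $(1-s)^n$ cancels. In characteristic $p$ one inducts along a filtration of the group ring, controlling $H_2$ and $H_0$ at each stage. Elliot's independent proof of Theorem~\ref{main2} \cite{el} takes the same steps. Over $\mathbb{C}$, Theorem~\ref{main1} can also be approached by combining the covering formula of Dubois--Yamaguchi \cite{dy} with Morifuji's twisted Torres formula \cite{mo}.

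Here the axis is kept, and homology is taken relative to it. The symmetry acts freely on the relative chain complex, and this complex is a single square matrix. One exact sequence of a pair connects its determinant to the knot polynomial, and none of the steps just listed is needed.

The ingredients have precedents in the untwisted theory. Determinants of cyclically symmetric matrices appear in the Fox calculus proofs of Murasugi \cite{mu}, Burde--Zieschang \cite{bz} and Boden--Nicas--White \cite{bnw}. Homological proofs were given by Hillman \cite{hi1} and Sakuma \cite{sa}. Working relative to the fixed set is the basic device of Smith theory, which Davis--Livingston \cite{dl2} applied to Theorem~\ref{mur2}. Closest to our approach are Davis--Livingston \cite{dl1}, who encode Murasugi's conditions in one polynomial over $\zz[\zz/q\zz]$, and Davis--Naik \cite{dn}, who interpret that polynomial as a Reidemeister torsion. Our $F$ is a twisted form of it. Block triangularization modulo $p$ is used for twisted polynomials of regular representations by Ishikawa--Morifuji--Suzuki \cite{ims}. What we contribute is the observation that a square presentation of the relative module proves both twisted theorems directly.

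If $K$ is instead preserved by a free action of $\zz/q\zz$ on $S^3$, the relevant condition is due to Hartley \cite{ha}. Its twisted form is Theorem 5 of \cite{hln}, proved there for $R=\qq[\zeta_q]$. We include a proof for completeness.

\begin{theorem}\label{main3}
Let $K$ have free period $q$, with quotient knot $\bar K$. Let $R$ have characteristic $0$, and let $\rho$ be the lift of a representation $\bar\rho$ of the group of $\bar K$ in $GL_n(R)$. Then
\[\Delta_{K,\rho}(t^q)\doteq\prod_{i=0}^{q-1}\Delta_{\bar K,\bar\rho}(\zeta_q^it).\]
\end{theorem}

\noindent\textbf{Outline of Paper.}
Section~\ref{sec:review} fixes definitions and recalls some linear algebra. Section~\ref{sec:pair} expresses the knot polynomial through the relative module, and Section~\ref{sec:matrix} presents that module by a square matrix. Theorems~\ref{main1} and~\ref{main2} follow in Section~\ref{sec:proof}. The last two sections are not needed for these theorems: Section~\ref{sec:link} identifies $F$ and gives an example, and Section~\ref{sec:free} proves Theorem~\ref{main3}.

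\section{Review of twisted polynomials and determinants}\label{sec:review}

\subsection{Orders}
Let $M$ be a finitely generated module over a Noetherian UFD. Its order $\Ord M$ is the greatest common divisor of the $d\times d$ minors of a presentation matrix on $d$ generators. It is defined up to a unit, and it is zero exactly when $M$ is not torsion. We use two standard properties.
\begin{enumerate}
\item[(O1)] If $M$ is presented by a square matrix $B$, then $\Ord M\doteq\det B$.
\item[(O2)] If $0\to M'\to M\to M''\to0$ is exact, then $\Ord M\doteq\Ord M'\cdot\Ord M''$.
\end{enumerate}
The first is the definition. For the second, both sides vanish unless all three modules are torsion. For a torsion module, the exponent of a prime element in the order is the length of the localization at that prime, and length is additive. (See also \cite[Theorem 3.12]{hi2}.)

\subsection{Twisted Alexander polynomials}
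Set $\Lambda=R[t^{\pm1}]$. Let $X$ be the exterior of an oriented knot $K$, with universal cover $\tilde X$, group $\pi$, and abelianization $\epsilon\colon\pi\to\zz$. Given $\rho\colon\pi\to GL_n(R)$, let $g\in\pi$ act on the right of the module $V=\Lambda^n$ of row vectors by the matrix $t^{\epsilon(g)}\rho(g)$. This defines a local system on $X$, whose homology $H_*(X;V)$ is that of $V\otimes_{\zz\pi}C_*(\tilde X)$. By definition,
\[\Delta_{K,\rho}=\Ord H_1(X;V),\qquad \Delta^0_{K,\rho}=\Ord H_0(X;V).\]

\subsection{A determinant identity}
The following is the familiar evaluation of a block circulant determinant, in a form that allows repeated roots.

\begin{lemma}\label{det}
Let $S$ be a domain and let $h\in S[x]$ be monic, with roots $\omega_1,\dots,\omega_q$, counted with multiplicity, in an algebraically closed field containing $S$. Let $B(x)$ be a $d\times d$ matrix over $S[x]$. As an endomorphism of the free $S$-module $(S[x]/(h))^d$, it has determinant $\prod_{i=1}^q\det B(\omega_i)$.
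\end{lemma}

\begin{proof}
Multiplication by $x$ on $S[x]/(h)$ has a matrix $T$ with characteristic polynomial $h$. If $B(x)=\sum_jB_jx^j$, the endomorphism has matrix $\sum_jT^j\otimes B_j$. Over the field, conjugate $T$ to triangular form. The sum becomes block triangular, with diagonal blocks $B(\omega_1),\dots,B(\omega_q)$.
\end{proof}

\section{Relating the knot polynomial to homology relative to the axis}\label{sec:pair}

Let $K$ have period $q$. Choose its exterior $X$ to be invariant under $f$ and to contain $A$ in its interior. Then $\bar X=X/f$ is the exterior of $\bar K$, and the projection $\varphi\colon X\to\bar X$ is a $q$-fold cyclic cover branched along $\bar A$. A meridian of $K$ projects to a meridian of $\bar K$, and $\rho=\bar\rho\varphi_*$. Hence the local system $V$ on $X$ is the pullback of the one on $\bar X$. We omit these coefficients from the notation.

Since $\varphi$ maps $A$ homeomorphically onto $\bar A$, we have $\lk(\bar K,\bar A)=\lambda$ and $\bar\rho(\bar A)=\rho(A)$. The preimage of $\bar K$ has $\gcd(\lambda,q)$ components and is connected, so $\lambda\neq0$. Thus $\delta_{L,\rho}$, a polynomial in $t^\lambda$ with constant term $1$, is nonzero.

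\begin{lemma}\label{pair}
The quotient $D=\delta_{L,\rho}/\Delta^0_{K,\rho}$ is a nonzero element of $\Lambda$, and
\[\Ord H_1(X,A)\doteq D\,\Delta_{K,\rho},\qquad \Ord H_1(\bar X,\bar A)\doteq D\,\Delta_{\bar K,\bar\rho}.\]
\end{lemma}

\begin{proof}
The chain complex of the circle $A$ is the map $I-t^\lambda\rho(A)\colon V\to V$. Its determinant is nonzero, so $H_1(A)=0$ and $\Ord H_0(A)\doteq\delta_{L,\rho}$. The sequence of the pair therefore reads
\[0\to H_1(X)\to H_1(X,A)\to H_0(A)\to H_0(X)\to0.\]
By (O2), the kernel of $H_0(A)\to H_0(X)$ has order $D\neq0$, and a second use of (O2) gives the first formula.

The same argument gives the second formula once we know that $H_0(\bar X)\cong H_0(X)$. These modules are the coinvariants of $V$ under the two knot groups, so it suffices that $\varphi_*$ be onto. Base the groups on the axis. A loop in $\bar X$ can be moved to meet $\bar A$ only at the base point. It then lifts to a path in $X$, which is closed because the base point has only one preimage.
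\end{proof}

\section{Application of handle decompositions to periodic knots}\label{sec:matrix}

We use a basic fact about handles: a compact connected cobordism between two nonempty closed surfaces is obtained from a collar on the first by attaching $1$-handles and then $2$-handles. (Connectedness allows the $0$-handles and $3$-handles to be cancelled; see \cite[Section 4.2]{gs}.)

\begin{lemma}\label{square}
There is a square matrix $B(s)$ over $\Lambda[s]$ which presents $H_1(X,A)$ as a module over $\Lambda[s]/(s^q-1)$, and such that $B(1)$ presents $H_1(\bar X,\bar A)$ over $\Lambda$.
\end{lemma}

\begin{proof}
Let $N$ be an invariant closed tubular neighborhood of $A$ in the interior of $X$, and let $\bar N=\varphi(N)$. We may replace $A$ and $\bar A$ by $N$ and $\bar N$. By the fact just recalled, $\bar X$ is built from $\bar N$ with $1$-handles and $2$-handles. Since $\chi(\bar X)=\chi(\bar N)=0$, there are equally many of each, say $m$. Each handle is a ball missing $\bar A$, so it lifts to $q$ disjoint handles, permuted cyclically by $f$. These lifts build $X$ from $N$.

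The handle chain complexes $C_2\to C_1$ of $(X,N)$ and $\bar C_2\to\bar C_1$ of $(\bar X,\bar N)$ have one summand $V$ for each handle, and their cokernels are the two modules in question. Because the coefficients on $X$ are pulled back from $\bar X$, the map $f$ induces a $\Lambda$-linear chain map $s$ of $C_*$ with $s^q=1$. It cyclically permutes the $q$ summands lying over a given handle of $\bar X$, and the chain map $\varphi_*$ identifies each of them with the summand below. Choosing one lift of each handle thus gives
\[C_1\cong C_2\cong\bigl(\Lambda[s]/(s^q-1)\bigr)^{mn},\qquad \bar C_1\cong\bar C_2\cong\Lambda^{mn},\]
with $\varphi_*$ given by $s\mapsto1$. The boundary map of $C_*$ commutes with $s$, so it is represented by a square matrix $B(s)$. Since $\varphi_*$ is a surjective chain map, the boundary map of $\bar C_*$ is $B(1)$.
\end{proof}

\section{Murasugi's conditions for twisted polynomials}\label{sec:proof}

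Put $F(t,s)=\det B(s)\in R[t^{\pm1},s]$. Compute the two orders in Lemma~\ref{pair} from the presentations in Lemma~\ref{square}, using (O1) and Lemma~\ref{det} with $h=s^q-1$. The result is
\begin{equation}\label{key}
D\,\Delta_{K,\rho}\doteq\prod_{\omega^q=1}F(t,\omega),\qquad
D\,\Delta_{\bar K,\bar\rho}\doteq F(t,1),
\end{equation}
where $\omega$ runs over the roots of $s^q-1$ with multiplicity, and the units involved are units of $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{main1}]
In characteristic $0$ the roots are $1,\zeta_q,\dots,\zeta_q^{q-1}$. So \eqref{key} gives
\[D\,\Delta_{K,\rho}\doteq D\,\Delta_{\bar K,\bar\rho}\prod_{i=1}^{q-1}F(t,\zeta_q^i).\]
Cancel $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
In characteristic $p$ with $q=p^r$ we have $s^q-1=(s-1)^q$. So \eqref{key} gives
\[D\,\Delta_{K,\rho}\doteq F(t,1)^q\doteq D^q\,\Delta_{\bar K,\bar\rho}^{\,q}.\]
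Cancel $D$.
\end{proof}

\section{The quotient link and an example}\label{sec:link}

Let $\bar E=\bar X-\operatorname{int}\bar N$ be the exterior of $\bar L$. Let a loop $g$ in $\bar E$ act on $W=R[t^{\pm1},s^{\pm1}]^n$ by $t^{\lk(g,\bar K)}s^{\lk(g,\bar A)}\bar\rho(g)$. The two-variable twisted polynomial of the quotient link is $\Delta_{\bar L,\bar\rho}(t,s)=\Ord H_1(\bar E;W)$.

\begin{theorem}\label{link}
In Theorem~\ref{main1} and in \eqref{key} one may take $F=\Delta_{\bar L,\bar\rho}$.
\end{theorem}

\begin{proof}
The handles of Lemma~\ref{square} build $\bar E$ from a collar on the torus $Y=\partial\bar N$. With coefficients in $W$, the handle complex of $(\bar E,Y)$ is a square matrix over $\Lambda[s^{\pm1}]$. Equivalently, it is the handle complex, with coefficients in $V$, of the infinite cyclic cover determined by linking with $\bar A$, with $s$ acting as the covering translation. Reducing it modulo $s^q-1$ gives the complex of the $q$-fold cover, which is $C_*$. After choosing the generator $f$ and the lifts of the handles suitably, we may therefore use this matrix as $B(s)$. Then $F\doteq\Ord H_1(\bar E,Y;W)$.

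The meridian and longitude of $\bar A$ act on $W$ by $s$ and $t^\lambda\rho(A)$. Since $\pi_1(Y)$ is abelian, both act as the identity on $H_*(Y;W)$. Hence this homology is annihilated by $s-1$ and, multiplying $I-t^\lambda\rho(A)$ by its adjugate, by $\delta_{L,\rho}(t)$. These two polynomials are coprime, so every subquotient of $H_*(Y;W)$ has order $1$. The kernel and cokernel of $H_1(\bar E;W)\to H_1(\bar E,Y;W)$ are such subquotients, so (O2) gives $F\doteq\Delta_{\bar L,\bar\rho}$. Finally, multiplying $F$ by a unit changes the expressions in Theorem~\ref{main1} and \eqref{key} only by units of $\Lambda$.
\end{proof}

\noindent\textbf{Example.}
For odd $q$, the $(2,q)$ torus knot has period $q$, with $\bar K$ unknotted, $\lambda=2$, and $\bar L$ the $(2,4)$ torus link. For the trivial one-dimensional representation, and suitable orientations, $F=1+st$ and $D=(1-t^2)/(1-t)=1+t$. The two halves of \eqref{key} read
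\[(1+t)\Delta_K\doteq1+t^q,\qquad(1+t)\Delta_{\bar K}\doteq1+t.\]
When $q=p^r$, the first reduces modulo $p$ to $\Delta_K\doteq(1+t)^{q-1}$.

\section{Freely periodic knots}\label{sec:free}

Now let $\zz/q\zz$ act freely on $S^3$, preserving $K$. Let $\Sigma$ be the quotient manifold, and let $X\to\bar X$ be the resulting unbranched cover of knot exteriors, with groups $\pi\subset\bar\pi$.

We first check, as in \cite{hln}, that $H_1(\bar X;\zz)\cong\zz$. Since $K$ is connected, $\bar K$ generates $\pi_1(\Sigma)=\zz/q\zz$. By duality and excision, $H^2(\bar X;\zz)\cong H_1(\Sigma,\bar K;\zz)=0$. So $H_1(\bar X;\zz)$ is free and $b_2(\bar X)=0$, and $\chi(\bar X)=0$ gives $b_1(\bar X)=1$.

The abelianization $\bar\epsilon\colon\bar\pi\to\zz$ and the representation $\bar\rho$ define $V$ and $\Delta_{\bar K,\bar\rho}$ as in Section~\ref{sec:review}. As $\bar\pi/\pi$ is cyclic of order $q$, we have $\pi=\bar\epsilon^{-1}(q\zz)$. With the appropriate sign for $\bar\epsilon$, it follows that $\bar\epsilon|_\pi=q\epsilon$. The rest of the argument is the usual one for cyclic covers; compare Herald--Kirk--Livingston \cite{hkl}.

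\begin{proof}[Proof of Theorem~\ref{main3}]
Put $u=t^q$ and $S=R[u^{\pm1}]$, so that $\Lambda=S[t]/(t^q-u)$. The $\pi$-submodule $S^n\subset V$ is the coefficient module defining $\Delta_{K,\rho}(u)$. If $\bar\epsilon(g)=1$, then $V=\bigoplus_{j=0}^{q-1}S^ng^j$, so $V\cong S^n\otimes_{\zz\pi}\zz\bar\pi$. Therefore
\[V\otimes_{\zz\bar\pi}C_*(\tilde X)\cong S^n\otimes_{\zz\pi}C_*(\tilde X)\]
as complexes of $S$-modules. Thus the single module $M=H_1(\bar X;V)$ has order $\Delta_{\bar K,\bar\rho}(t)$ over $\Lambda$ and order $\Delta_{K,\rho}(u)$ over $S$.

If $R$ is a field, then $\Lambda$ is a principal ideal domain, so $M$ has a square presentation matrix $B(t)$, with $\det B(t)\doteq\Delta_{\bar K,\bar\rho}(t)$. The roots of $x^q-u$ are the $\zeta_q^it$. By Lemma~\ref{det}, the order of $M$ over $S$ is $\prod_{i=0}^{q-1}\det B(\zeta_q^it)$, as required.

For general $R$, both sides of the asserted formula lie in $S$, by Lemma~\ref{det} with $d=1$. It suffices to compare them after localizing $S$ at each prime element, and orders commute with localization. The corresponding localization of $\Lambda$ is a UFD that is finite over a discrete valuation ring. It has dimension one, so it is a principal ideal domain, and the preceding paragraph applies.
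\end{proof}

\end{document}
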